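\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Monochromatic components with many disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large must $N$ be for every edge-coloring of $K_N$ with a given number of colors to have a monochromatic component containing $n$ vertex-disjoint copies of $K_r$? For two colors, this was answered by Gy\'arf\'as and S\'ark\"ozy when $r=3$ and by Roberts when $r\ge4$. We answer it asymptotically for three colors and every $r\ge 3$, showing that the threshold is $(r(R-1)+2+o(1))n$, where $R$ is the two-color Ramsey number of $K_r$. In particular, the three-color Ramsey number of a connected triangle matching is $(17+o(1))n$.
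\end{abstract}

\maketitle

\section{Introduction}

How many disjoint cliques can we be sure to find inside a single monochromatic component of an edge-colored complete graph? To make this precise, write $R^c_q(nK_r)$ for the smallest $N$ such that every $q$-coloring of the edges of $K_N$ has a monochromatic connected subgraph containing $n$ vertex-disjoint copies of $K_r$. When $r=2$, these are the Ramsey numbers of connected matchings, which have been a basic tool in the study of paths and cycles since the work of \L uczak~\cite{Luczak}. For example, the estimate $R^c_3(nK_2)=(4+o(1))n$ underlies the results of Figaj and \L uczak~\cite{FL} and of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi~\cite{GRSS} on three-color Ramsey numbers of even cycles and paths.

For larger cliques, connectivity is costly even with two colors. Burr, Erd\H{o}s, and Spencer~\cite{BES} showed that the ordinary Ramsey number of $nK_r$ is $(2r-1)n+O_r(1)$. By contrast, Gy\'arf\'as and S\'ark\"ozy~\cite{GS} proved that
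\begin{equation}\label{eq:GS}
R^c_2(nK_3)=7n-2\qquad\text{for all } n\ge2,
\end{equation}
and Roberts~\cite{Roberts} proved that $R^c_2(nK_r)=(r^2-r+1)n-r+1$ for $r\ge4$ and $n$ large. As far as we know, the asymptotics have not been determined in any case where both $q$ and $r$ are at least three.

One reason to expect three colors to be harder is that classical Ramsey numbers enter the problem. Let $R=R(r,r)$ and take a red/blue coloring of $K_{R-1}$ with no monochromatic $K_r$. Replace each vertex by a green clique of order $rn-1$. Then, as in the two-color constructions of~\cite{GS,Roberts}, add a set $A$ of $n-1$ vertices with all incident edges red, followed by a set $B$ of $n-1$ vertices with all incident edges blue. Every red $K_r$ meets $A$, every blue $K_r$ meets $B$, and every green component has fewer than $rn$ vertices. Hence,
\begin{equation}\label{eq:lower}
R^c_3(nK_r)\ge \big(r(R-1)+2\big)n-R.
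\end{equation}
Our main result says that this construction is asymptotically optimal for every $r$, even though $R$ itself is only known for $r\le4$.

\begin{theorem}\label{thm:main}
For every fixed $r\ge3$,
\[R^c_3(nK_r)=\big(r(R(r,r)-1)+2+o(1)\big)n.\]
In particular, $R^c_3(nK_3)=(17+o(1))n$ and $R^c_3(nK_4)=(70+o(1))n$.
\end{theorem}

We first use the regularity lemma, in the manner of~\cite{Luczak}, and linear programming duality to reduce the problem to one about fractional covers. The use of such covers to study monochromatic components goes back to F\"uredi~\cite{Furedi}. The main case is then the one where, as in the construction, one red and one blue component dominate the coloring. The difficulty there is that the construction is not unique. For instance, we may delete $A$ and replace one of the green cliques by a green clique of order $(r-1)n-1$ joined in green to a red clique of order $2n-1$. Lemma~\ref{lem:excess} accounts for such variants by turning any excess weight in a green component into matchings in the other two colors. In the remaining cases, the component structure produces a two-coloring with a monochromatic cut and no monochromatic $K_r$, and such a coloring must have fewer than $R-1$ vertices. This loss is enough when $r\ge4$, while triangles need an additional argument.

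\section{A fractional framework}

Throughout, fix $r\ge3$ and write $R=R(r,r)$ and $\kappa=r(R-1)+2$. Consider a complete graph on a finite set $V$, with a loop at every vertex, whose edges and loops are colored red, blue, and green. A \emph{clique} of color $c$ is a multiset of $r$ vertices in which any two members are joined in color $c$, where two copies of a vertex are joined by its loop. When $r=3$, we call cliques \emph{triangles}. Components may be single vertices, so each vertex lies in exactly one component of each color.

A \emph{pattern} is such a colored graph together with weights $\mu(v)>0$ and, for each color $c$, a function $f_c:V\to[0,1]$ such that
\begin{enumerate}[(P1)]
\item the sum of $f_c$ over any clique of color $c$, with multiplicity, is at least $1$, and
\item $\sum_{v\in C}\mu(v)f_c(v)\le1$ for every component $C$ of color $c$.
\end{enumerate}
We write $\mu(S)=\sum_{v\in S}\mu(v)$ for the weight of a set $S$ and $\mu(g)=\sum_v\mu(v)g(v)$ for a function $g$. Most of the paper is devoted to the following statement.

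\begin{theorem}\label{thm:pattern}
Every pattern satisfies $\mu(V)\le\kappa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:pattern}]
The lower bound is~\eqref{eq:lower}. For the upper bound, fix $0<\gamma<1$, choose $\varepsilon\ll\eta\ll\gamma,1/r$, and let $n$ be sufficiently large. Suppose that $N=\lceil(\kappa+\gamma)n\rceil$ and that $K_N$ is $3$-colored with no $nK_r$ in a monochromatic component.

By the multicolor regularity lemma (see~\cite{KS}), all but at most $\varepsilon N$ vertices can be divided into $M$ clusters of the same size $\ell$, where $1/\varepsilon\le M\le M_0(\varepsilon)$, so that all but at most $\varepsilon M^2$ pairs of clusters are $\varepsilon$-regular in all three colors. Let $\Gamma$ be the graph of these regular pairs, each given a color in which it has density at least $1/3$.

An $\varepsilon$-regular pair of density at least $1/3$ has a connected subgraph missing fewer than $\varepsilon\ell$ vertices on each side. Therefore, for each nontrivial monochromatic component $C$ of $\Gamma$, a single component of the same color in $K_N$ contains at least $(1-\varepsilon)\ell$ vertices from every cluster of $C$. Suppose $C$ has a fractional $K_r$-packing of value $\nu$. Within that component of $K_N$, the counting lemma lets us greedily choose $\lfloor(1-\eta/3)w\ell\rfloor$ copies of $K_r$ for each $K_r$ of weight $w$ in the packing, with all copies disjoint. Indeed, at least $(\eta/3-\varepsilon)\ell$ vertices of each cluster are always available. Thus $(1-\eta/3)\nu\ell-M^r<n$, so $\nu\le(1+\eta)n/\ell$.

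By duality, there are functions $f_c$ from the clusters to $[0,1]$ which sum to at least $1$ on each $K_r$ of color $c$ in $\Gamma$ and to at most $(1+\eta)n/\ell$ on each component of color $c$. Round their values up to multiples of $1/\lceil(\kappa+2)/\eta\rceil$ and give each cluster weight $\ell/((1+2\eta)n)$. The weighted sum of $f_c$ over any component of color $c$ is then at most $1$. Merge the components of color $c$ into groups for as long as the weighted sum over each group can be kept at most $1$. In the end, all groups but at most one have sum greater than $1/2$, so there are at most $2\kappa+5$ groups of each color.

The \emph{type} of a cluster records its three groups and its three values $f_c$. The number of types is at most some $T=T(\eta,r)$. Discard the types with fewer than $\eta M/T$ clusters and choose $h$ clusters independently at random from each remaining type, where $h$ is large in terms of $T$ and $r$. Two given choices fail to form an edge of $\Gamma$ with probability at most $3\varepsilon T^2/\eta^2$, so some outcome spans a complete subgraph of $\Gamma$. By repeated use of Ramsey's theorem and its bipartite version, we may retain $r$ clusters of each type so that the color of an edge depends only on the types of its ends.

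This colors the edges and loops on the set of remaining types. Give each type the total weight of its clusters. Every clique of types lifts to a $K_r$ in $\Gamma$ and every component of types lies within a group, so we have a pattern. Its weight is at least $(1-\eta)(1-\varepsilon)(\kappa+\gamma)/(1+2\eta)>\kappa$, contradicting Theorem~\ref{thm:pattern}.
\end{proof}

From now on, we work in a fixed pattern. For a component $C$ of color $c$, let $f_C$ equal $f_c$ on $C$ and $0$ elsewhere. We say that $v$ is \emph{heavy} in $C$ if $f_C(v)\ge1/r$ and \emph{light} in $C$ otherwise. Every clique contains a vertex which is heavy in the component of that clique. In particular, every vertex is heavy in the component containing its loop. On the other hand, the heavy vertices of a component have total weight at most $r$. So if $\mathcal F$ is a \emph{heavy cover}, meaning a family of components such that each vertex is heavy in at least one of them, then
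\begin{equation}\label{eq:cover}
\mu(V)\le r|\mathcal F|.
\end{equation}

When $r=3$, we have $\kappa=17$, so~\eqref{eq:cover} narrowly fails to deal with heavy covers of size six. We will handle these using the next lemma.

\begin{lemma}\label{lem:six}
Suppose that $r=3$, $\mu(V)>17$, and $\mathcal F$ is a heavy cover of size six. Assign each vertex to a member of $\mathcal F$ in which it is heavy and set $\omega(v)=\sum_{C\in\mathcal F}f_C(v)-\frac13\ge0$.
\begin{enumerate}[(i)]
\item The vertices assigned to any one member of $\mathcal F$ have weight in $(2,3]$, and $\mu(\omega)<\frac13$.
\item If $\sum_{v\in S}\omega(v)<\frac16$ and a triangle of some $C\in\mathcal F$ has all its vertices in $S$, then all its vertices are assigned to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The six classes each have weight at most $3$ and together have weight more than $17$. Moreover, $\mu(\omega)\le6-\mu(V)/3$ by (P2), which proves (i). For (ii), note that $f_C(v)\le\frac13+\omega(v)$ if $v$ is assigned to $C$ and $f_C(v)\le\omega(v)$ otherwise. If no vertex of the triangle is assigned to $C$, then $f_C$ sums to less than $\frac12$ on it. If some but not all are, then no vertex occurs three times, so the sum is less than $\frac23+\frac26=1$. Both possibilities contradict (P1).
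\end{proof}

Our other tool bounds the weight of a single component. A \emph{fractional matching} is a nonnegative weighting of edges and loops which places load at most $\mu(v)$ on each vertex $v$, where a loop counts twice. Its \emph{value} is its total weight. Let
\[\varphi(t)=\max(t,2t-1)\]
and note that $\varphi(t)\ge t$ and $\varphi(t+t')\ge\varphi(t)+\varphi(t')$ for $t,t'\ge0$.

\begin{lemma}\label{lem:excess}
Let $G$ be a green component and partition the non-green edges and loops within $G$ arbitrarily into two sets $E_1$ and $E_2$. Then there are fractional matchings in $E_1$ and $E_2$, of values $a$ and $b$ respectively, such that
\[\mu(G)\le r+\varphi(a)+\varphi(b).\]
\end{lemma}

\begin{proof}
Take both matchings to be of maximum value. By duality and the half-integrality of fractional vertex covers~\cite{NT}, there are functions $h_1,h_2:G\to\{0,\frac12,1\}$ with $\mu(h_1)=a$, $\mu(h_2)=b$, and $h_j(u)+h_j(v)\ge1$ for all $uv\in E_j$. (Loops cause no difficulty, as one sees by passing to the bipartite double cover.) Let $K$, $P$, and $Q$ be the sets on which $(h_1,h_2)$ equals $(0,0)$, $(\frac12,0)$, and $(0,\frac12)$, and let $S$ be the rest of $G$. All edges and loops within $K$ are green, as are all edges between any two of $K$, $P$, and $Q$.

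Put $p=\min(\mu(P),1)$ and $q=\min(\mu(Q),1)$. We claim that $\mu(K)\le r-p-q$. If not, form a random green clique by taking a vertex of $P$ with probability $p$, a vertex of $Q$ with probability $q$, and all remaining vertices from $K$, each chosen in proportion to $\mu$. This distribution is a fractional packing of cliques of value $1$ which uses each vertex $v$ at most $\mu(v)$ times and does not exhaust $K$. Adding a small multiple of a clique within $K$ gives a packing of value greater than $1$, which is impossible by (P1) and (P2).

Finally, $\mu(P)-p\le\varphi(\mu(P)/2)$, $\mu(Q)-q\le\varphi(\mu(Q)/2)$, and $h_1+h_2\ge1$ on $S$. Hence,
\[\mu(G)\le r+\varphi(\mu(P)/2)+\varphi(\mu(Q)/2)+\sum_{v\in S}\mu(v)\big(h_1(v)+h_2(v)\big)\le r+\varphi(a)+\varphi(b).\qedhere\]
\end{proof}

\section{The case of a dominant pair}

Call two components $X$ and $Y$ of different colors a \emph{dominant pair} if every vertex which is light in both lies in $X\cap Y$. In this section, we suppose that such a pair exists, with $X$ red and $Y$ blue. Write $x=f_X$, $y=f_Y$, and $m=\max(x,y)$, so that $\mu(x)\le1$, $\mu(y)\le1$, and $\mu(m)\le2$.

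We call $v$ \emph{clean} if $m(v)<1/r$. A clean vertex lies in $X\cap Y$, so its loop is green and any red or blue clique through it belongs to $X$ or $Y$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $G_1,\dots,G_{R-1}$ be distinct green components. Let $p_i$ minimize $m$ on $G_i$ and put $m_i=m(p_i)$ and $\theta=\sum_i m_i$. If $m_i\le\frac13$ for all $i$, $\theta\le\frac59$, and all but at most $r-3$ of the $p_i$ are clean, then $\mu(V)\le\kappa$.
\end{lemma}

\begin{proof}
Let $uv$ be a non-green edge or loop within $G_i$. Then $u$, $v$, and the $p_j$ with $j\ne i$ form a multiset of $R$ vertices joined only in red and blue, so they contain a clique. This clique uses at least $r-2$ of the $p_j$ and hence a clean vertex. By (P1),
\[x(u)+x(v)\ge1-\theta+m_i\quad\text{or}\quad y(u)+y(v)\ge1-\theta+m_i.\]
Place $uv$ in $E_1$ if the first inequality holds and in $E_2$ otherwise. Similarly, each $v$ outside all the $G_i$ satisfies $x(v)\ge1-\theta$ or $y(v)\ge1-\theta$. Partition these vertices accordingly into sets $A$ and $B$, of weights $a_0$ and $b_0$.

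If $\mu(G_i)>r$, apply Lemma~\ref{lem:excess} and scale the two matchings down until their values $a_i,b_i$ satisfy $\varphi(a_i)+\varphi(b_i)=\mu(G_i)-r$. Otherwise, let both matchings be zero. With $\delta_i=\max(r-\mu(G_i),0)$, we have in either case
\begin{equation}\label{eq:Gi}
\mu(G_i)=r-\delta_i+\varphi(a_i)+\varphi(b_i).
\end{equation}
Let $a=\sum_{i\ge0}a_i$, $b=\sum_{i\ge0}b_i$, and $\Delta=\sum_{i\ge1}\delta_i$. By symmetry, assume that $a\ge b$.

Suppose that $\mu(V)>\kappa$. Summing~\eqref{eq:Gi} gives $\varphi(a)+\varphi(b)>2+\Delta$, so $a>1$. If $b\le1$, this says that $2a+b>3+\Delta$. If $b>1$, it says that $2a+2b>4+\Delta$, and we also have $2a+b\ge\frac32(a+b)$. In both cases,
\begin{equation}\label{eq:big}
2a+b-3>\tfrac34\Delta.
\end{equation}

For $v\in G_i$, let $\alpha(v)$ and $\beta(v)$ be the loads placed on $v$ by the two matchings. Set $(\alpha,\beta)=(\mu,0)$ on $A$ and $(\alpha,\beta)=(0,\mu)$ on $B$. The choice of $E_1$, $E_2$, $A$, and $B$ gives
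\[\sum_v\alpha(v)x(v)\ge a(1-\theta)+\sum_{i\ge1}a_im_i,\qquad \sum_v\beta(v)y(v)\ge b(1-\theta)+\sum_{i\ge1}b_im_i.\]
Since $0\le\alpha,\beta\le\mu$ and $m\ge m_i$ on $G_i$, the unused weight in $G_i$ satisfies
\[\sum_{v\in G_i}\Big((\mu(v)-\alpha(v))x(v)+(\mu(v)-\beta(v))y(v)\Big)\ge\big(\mu(G_i)-2a_i-2b_i\big)m_i.\]
We combine these estimates and use $\mu(G_i)-b_i\ge3-\delta_i$, which follows from~\eqref{eq:Gi}, to obtain
\begin{align*}
3\ge2\mu(x)+\mu(y)&\ge(2a+b)(1-\theta)+\sum_{i\ge1}\big(\mu(G_i)-b_i\big)m_i\\
&\ge(2a+b)(1-\theta)+3\theta-\tfrac13\Delta.
\end{align*}
That is, $(2a+b-3)(1-\theta)\le\Delta/3$. As $1-\theta\ge\frac49$, this contradicts~\eqref{eq:big}.
\end{proof}

\begin{prop}\label{prop:dominant}
If there is a dominant pair, then $\mu(V)\le\kappa$.
\end{prop}

\begin{proof}
Suppose that $\mu(V)>\kappa$. Let $G_1,\dots,G_t$ be the green components containing a clean vertex. No red or blue clique consists of clean vertices, so $t\le R-1$. Define $p_i$, $m_i$, and $\theta$ for these components as in Lemma~\ref{lem:key}. Let $K_i$ be the set of vertices of $G_i$ with a green loop and let $k_i=\mu(K_i)\le r$. No vertex outside the $K_i$ is clean, so $\mu(m)\le2$ and $m_i<1/r$ imply that
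\begin{equation}\label{eq:crude}
\mu(V)\le\sum_ik_i+r\Big(2-\sum_ik_im_i\Big)\le r(t+2)-r^2\theta.
\end{equation}
Thus $t\ge R-2$. If $t=R-1$, then~\eqref{eq:crude} gives $\theta<(2r-2)/r^2\le\frac49$ and Lemma~\ref{lem:key} applies. We may therefore assume that $t=R-2$, in which case $\theta<(r-2)/r^2\le\frac18$.

Suppose first that $r\ge4$. If some vertex $v$ outside the $G_i$ has $m(v)\le\frac13$, we can add its green component to the list and apply Lemma~\ref{lem:key}, since $\frac18+\frac13<\frac59$. So assume there is no such vertex. If $v\in G_i\setminus K_i$, then three copies of $v$ together with the $p_j$ for $j\ne i$ contain a red or blue clique. As $r\ge4$, this clique uses some $p_j$, so $3m(v)+\theta\ge1$. Hence $m\ge(1-\theta)/3$ everywhere outside the $K_i$ and
\[\mu(V)\le\sum_ik_i+\frac{3(2-\sum_ik_im_i)}{1-\theta}\le r(R-2)+\frac{3(2-r\theta)}{1-\theta}\le r(R-2)+6\le\kappa,\]
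a contradiction. In the second step, we used that $3m_i\le1-\theta$.

Now let $r=3$, so that $t=4$. Apply Lemma~\ref{lem:six} to $\{X,Y,G_1,\dots,G_4\}$, assigning the clean vertices to the $G_i$ and all other vertices to $X$ or $Y$. The set $D$ of these other vertices has weight more than $5$. Let $q_i$ minimize $\omega$ among the clean vertices of $G_i$ and let $u$ minimize $\omega$ on $D$. Let $K$ be the set of vertices with a green loop in the green component of $u$. Then $\mu(K)\le3$, so $\mu(D\setminus K)>2$. Let $u'$ minimize $\omega$ on $D\setminus K$. We have
\[2\Big(\omega(u)+\omega(u')+\sum_i\omega(q_i)\Big)\le\mu(\omega)<\tfrac13,\]
so Lemma~\ref{lem:six}(ii) applies to $S=\{q_1,\dots,q_4,u,u'\}$. In particular, no red or blue triangle within $S$ contains any $q_i$.

Let $w\in\{u,u'\}$. No edge $wq_i$ is green, since $\{w,q_i,q_i\}$ would be a triangle of $G_i$. So $q_1,\dots,q_4,w$ span a red/blue $K_5$ with no monochromatic triangle, in which $w$ must have edges of both colors. If the loop at $w$ were red or blue, it would give a triangle $\{w,w,q_i\}$ of that color. Thus $u$ and $u'$ both have green loops and, by the choice of $u'$, lie in different green components. But then $S$ spans a red/blue $K_6$, which has a monochromatic triangle containing some $q_i$. This is a contradiction.
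\end{proof}

\section{The remaining cases}

We will use the following description of the components of a $3$-coloring, which comes from the work of Luo~\cite{Luo} and is stated in this form by Conlon, Luo, and Tyomkyn~\cite[Section~2]{CLT}.

\begin{lemma}\label{lem:three}
Every $3$-coloring of a complete graph has at least one of the following:
\begin{enumerate}[(a)]
\item a spanning monochromatic component,
\item exactly two components in each color, or
\item three components of distinct colors such that each vertex lies in at least two of them.
\end{enumerate}
\end{lemma}

Say that a red/blue coloring of a complete graph is \emph{$s$-split} if it has no monochromatic $K_r$ and its vertices can be partitioned into $s$ nonempty parts so that all edges between parts have the same color. The next lemma rests on a construction of Xu, Xie, Exoo, and Radziszowski~\cite{XXER}, which we include for completeness.

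\begin{lemma}\label{lem:split}
For $r\ge4$ and $s\ge2$, an $s$-split coloring has at most $R-s-2$ vertices. For $r=3$, each part of a $2$-split coloring has at most two vertices.
\end{lemma}

\begin{proof}
Let the edges between parts be red. If $r=3$, each part is a blue clique, which proves the second claim.

For the first, write $\rho(a)=R(a+1,r)-1$. We show that $\rho(a+b)\ge\rho(a)+\rho(b)+r-2$ for $a,b\ge1$. Take disjoint $K_r$-free graphs $H$ and $H'$ of orders $\rho(a)$ and $\rho(b)$, with independence numbers at most $a$ and $b$. By maximality, they contain complete subgraphs $u_1,\dots,u_{r-2}$ and $v_1,\dots,v_{r-2}$. Add the edges $u_iv_i$ and a new complete graph $w_1,\dots,w_{r-2}$, joining $w_i$ to the neighbors of $u_i$ in $H$ and of $v_i$ in $H'$.

A complete subgraph containing an edge $u_iv_i$ can otherwise use only the $w_j$ with $j\ne i$. Any other complete subgraph maps injectively to one in $H$ or $H'$. So the new graph is $K_r$-free. An independent set contains at most one $w_i$ and omits $u_i$ or $v_i$. Replacing $w_i$ by the omitted vertex leaves sets which are independent in $H$ and in $H'$, so the independence number is at most $a+b$, as required.

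If the parts have red clique numbers $a_1,\dots,a_s$, then $\sum a_i\le r-1$, so the number of vertices is at most
\[\sum_i\rho(a_i)\le R-1-(s-1)(r-2).\]
This suffices unless $(r,s)=(4,2)$. In that case, the values $R(3,4)=9$ and $R(4,4)=18$ from~\cite{GG} give $\rho(1)+\rho(2)=11\le R-4$.
\end{proof}

Assume from now on that there is no dominant pair. In cases (a) and (c) of Lemma~\ref{lem:three}, we single out $s+1$ \emph{major} components as follows.

In case (c), let $s=2$ and take the three given components, say $X$ red, $Y$ blue, and $Z$ green. In case (a), let $X=V$ be red and let $U$ be the set of vertices light in $X$. Regard each vertex of $U$ as an edge between its blue and green components. A matching in this bipartite multigraph corresponds to a set of vertices joined pairwise in red, so a maximum matching $w_1,\dots,w_s$ has $s\le r-1$. By K\"onig's theorem, $U$ is covered by blue or green components $C_1,\dots,C_s$, where $w_i\in C_j$ if and only if $i=j$. As there is no dominant pair, $s\ge2$. The major components are $X,C_1,\dots,C_s$.

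In both cases, a vertex which is light in all major components lies in exactly two of them, and its loop belongs to its third component. We call the components arising in this way \emph{minor} and let $P$ consist of one such vertex for each minor component. The major and minor components form a heavy cover, so
\begin{equation}\label{eq:major}
\mu(V)\le r(s+1+|P|).
\end{equation}
In case (c), we partition $P$ into $P_X=P\setminus X$, $P_Y=P\setminus Y$, and $P_Z=P\setminus Z$. All edges between $V\setminus Y$ and $V\setminus Z$ are red, and similarly for the other two colors.

\begin{lemma}\label{lem:P}
There is an $s$-split coloring on at least $|P|$ vertices. If $r=3$, then $s=2$ and, after permuting the colors, one of the following holds.
\begin{enumerate}[(i)]
\item The major components are a red component $X$ and two non-red components $C_1,C_2$, and $P\subseteq X$. Moreover, $|P|\le4$, with equality only if each $C_i$ contains two vertices of $P$. In case (c), neither $C_i$ contains three vertices of $P$.
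\item We are in case (c) and $|P_X|=|P_Y|=|P_Z|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider case (a). Each vertex of $P$, and each $w_i$, lies in exactly one non-major component. These components are distinct for distinct vertices of $P$ and also for distinct $w_i$. Starting from $P'=P$, repeat the following step for as long as some $C_i$ misses $P'$: add $w_i$ to $P'$ and delete the vertex, if any, which shares its non-major component. No $w_i$ is ever deleted, so this process ends with $|P'|\ge|P|$.

The $C_i$ now partition $P'$ into $s$ nonempty parts with all edges between parts red. Within the $i$th part, each edge is red or has the color of $C_i$, and this part is either $\{w_i\}$ or consists of vertices light in $C_i$. Since $P'\subseteq U$, changing green to blue gives an $s$-split coloring. If $r=3$, then $s=2$ and both parts of $P'$ have at most two vertices, which implies (i).

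Now consider case (c), where we may assume that $P\ne\emptyset$. Every edge between vertices of $P$ belongs to a major component, so $P$ spans no monochromatic $K_r$. Suppose that only $P_Z$ is nonempty. Since $X,Y$ is not a dominant pair, some $w\notin X\cap Y$ is light in both. This vertex is joined to all of $P_Z$ in red or to all of $P_Z$ in blue, so $P_Z\cup\{w\}$ is $2$-split. If exactly $P_Y$ and $P_Z$ are nonempty, then changing green to blue makes $P$ itself $2$-split. For $r=3$, both situations give (i) with $\{C_1,C_2\}=\{Y,Z\}$.

Finally, suppose all three sets are nonempty. For $r=3$, an edge inside one of them would form a monochromatic triangle with a vertex of another, so (ii) holds. For general $r$, choose integers with $a+a'=b+b'=c+c'=r-1$ which bound the clique numbers as follows:
\[P_Z:\ \text{red}\le a,\ \text{blue}\le b;\qquad P_Y:\ \text{red}\le a',\ \text{green}\le c;\qquad P_X:\ \text{blue}\le b',\ \text{green}\le c'.\]
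These six numbers sum to $3(r-1)$, so by symmetry we may assume that $a+b\ge r-1$. Then $(a'+c')+(b'+c)\le2(r-1)$ and, swapping red and blue if necessary, $a'+c'\le r-1$. Recolor the green edges inside $P_Y$ blue and all other green edges red. A red complete subgraph now lies in $P_Z\cup P_Y$ or $P_Y\cup P_X$, and a blue one lies in $P_Y$ or $P_Z\cup P_X$. Each therefore has fewer than $r$ vertices. As $P_Y$ is joined to the rest in red, the coloring is $2$-split.
\end{proof}

For $r=3$, the heavy cover in~\eqref{eq:major} may have six or seven members. We treat these possibilities in the next two lemmas, beginning with the one which uses the two-color result.

\begin{lemma}\label{lem:four}
If $r=3$ and $|P|=4$, then $\mu(V)\le17$.
\end{lemma}

\begin{proof}
We first note that a pattern using only two colors has weight at most $7$. Indeed, replacing each $v$ by $\lfloor\mu(v)n\rfloor$ vertices gives a coloring with at most $n$ disjoint triangles in any component, and we may apply~\eqref{eq:GS} with $n\to\infty$.

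Let $U$ be the set of vertices light in $X$, so that $\mu(V\setminus U)\le3$. By Lemma~\ref{lem:P}, we have $P=\{p,p',q,q'\}$ with $p,p'\in C_1$ and $q,q'\in C_2$. We may choose each of these to minimize the relevant $f_{C_i}$ among the vertices of $U\cap C_i$ in its minor component. All edges between $\{p,p'\}$ and $\{q,q'\}$ are red, and $X$ has no triangle within $U$. Hence $U=T_1\cup T_2$, where $T_1$ consists of the vertices of $U$ with no red edge to $p$ or $p'$, and $T_2$ is defined likewise for $q$ and $q'$. By symmetry, it suffices to prove that $\mu(T_1)\le7$.

Say $C_1$ is blue and write $y=f_{C_1}$. Let $G$ and $G'$ be the green components of $p$ and $p'$ and put $a=y(p)$ and $a'=y(p')$, both of which are less than $\frac13$. The edge $pp'$ is blue. Each vertex of $T_1\setminus G$ is joined to $p$ in blue and each vertex of $T_1\setminus G'$ is joined to $p'$ in blue, so $T_1\subseteq C_1$. Writing $W=T_1\setminus(G\cup G')$, we have
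\[y\ge a\ \text{ on }T_1\cap G,\qquad y\ge a'\ \text{ on }T_1\cap G',\qquad y\ge1-a-a'>\tfrac13\ \text{ on }W.\]
All vertices of $T_1\setminus W$ are joined to $q$ in red, so every red edge or loop within $T_1$ meets $W$. Recolor all of these blue.

We check that $y$ still satisfies (P1) on $T_1$. A new blue triangle has the form $\{u,v,v'\}$ with $u\in W$, so it is enough that $y(v)+y(v')\ge a+a'$. This follows from the displayed bounds unless $v$ and $v'$ both lie in $G$ or both lie in $G'$. If, say, both lie in $G$, then $\{v,v',p'\}$ was already a blue triangle, so $y(v)+y(v')\ge1-a'\ge a+a'$. Thus $T_1$ has become a pattern in two colors, and $\mu(T_1)\le7$.
\end{proof}

\begin{lemma}\label{lem:rest}
Let $r=3$. If $|P|=3$, or if case (b) of Lemma~\ref{lem:three} holds, then $\mu(V)\le17$.
\end{lemma}

\begin{proof}
Suppose that $\mu(V)>17$. Apply Lemma~\ref{lem:six}, with $\mathcal F$ consisting of all components in case (b) and of the major and minor components otherwise. In the latter situation, assign a vertex to $X$ whenever possible and to a minor component only when there is no alternative. For each member of $\mathcal F$, choose a \emph{representative} minimizing $\omega$ among the vertices assigned to it. By Lemma~\ref{lem:six}(i), the six representatives satisfy the hypothesis of Lemma~\ref{lem:six}(ii). Consequently:
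\begin{enumerate}[(1)]
\item no three distinct representatives form a triangle of a member of $\mathcal F$, and
\item if the loop of a representative belongs to a member of $\mathcal F$, then it belongs to the member represented, and no edge of that color joins it to another representative.
\end{enumerate}

In case (b), the representatives span a $K_6$ with no monochromatic triangle in which each vertex misses a color. Some vertex has three neighbors in one color, say red. These neighbors span a blue/green triangle using both colors, so one of them sees all three colors, a contradiction.

In the other cases, we may take $P$ to be the set of representatives of the minor components. By (2), every edge from $P$ to another representative belongs to a major component. Suppose that Lemma~\ref{lem:P}(ii) holds and let $u$ represent $X$. If two of the edges from $u$ to $P$ had the same color, they would form a monochromatic triangle with an edge inside $P$, contrary to (1). So these edges have three different colors and $u\in X\cap Y\cap Z$. The red edge now contradicts (2).

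Suppose instead that Lemma~\ref{lem:P}(i) holds. We may assume that $C_1$ is blue and contains two vertices $p,p'$ of $P$. We claim that the third vertex $q$ is not in $C_1$. In case (c), this is part of Lemma~\ref{lem:P}. In case (a), let $w$ be $w_2$ if $C_2$ is green and the representative of $C_2$ if $C_2$ is blue. If $P\subseteq C_1$, then $w\in U$ is joined in red to all of $P$, so $P$ is a blue triangle of light vertices, which is impossible.

Thus $q\in C_2\setminus C_1$, the edges $pq$ and $p'q$ are red, and $pp'$ is blue. Let $u_1$ and $u_2$ represent $C_1$ and $C_2$. By (1), each $u_j$ is joined in red to $p$ or $p'$ and hence is not joined in red to $q$. As $q\notin C_1$, the edge $u_1q$ is green. By (2), the minor component of $q$ must then be blue, so $C_2$ is green and $u_2q$ is green as well. All three components of $u_1$ are major, so (2) shows that $u_1$ has no blue edge to another representative. It is therefore joined in red to both $p$ and $p'$, which means that $u_1u_2$ is neither red nor blue. So $\{u_1,u_2,q\}$ is a triangle of $C_2$, contradicting (1).
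\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
By Proposition~\ref{prop:dominant}, we may assume that there is no dominant pair. In case (b) of Lemma~\ref{lem:three}, we have $\mu(V)\le6r\le\kappa$ when $r\ge4$, and Lemma~\ref{lem:rest} applies when $r=3$.

In cases (a) and (c) with $r\ge4$, Lemmas~\ref{lem:split} and~\ref{lem:P} give $|P|\le R-s-2$, so $\mu(V)\le r(R-1)$ by~\eqref{eq:major}. When $r=3$, Lemma~\ref{lem:P} gives $s=2$ and $|P|\le4$. If $|P|\le2$, then $\mu(V)\le15$ by~\eqref{eq:major}, and the other two values of $|P|$ are covered by Lemmas~\ref{lem:four} and~\ref{lem:rest}.
\end{proof}

Our argument is asymptotic, and we do not know whether equality holds in~\eqref{eq:lower} for large $n$. The construction also extends to $q$ colors, giving the coefficient $r(R'-1)+q-1$, where $R'$ is the $(q-1)$-color Ramsey number of $K_r$. This is not optimal for $q=4$ and $r=2$, where blowing up the affine plane of order three does better. It would be interesting to know whether it is optimal for four colors once $r\ge3$.

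\end{document}
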